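\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\De}{\Delta_Q}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spectral polynomials of the Heun equation]
{On the roots of spectral polynomials of the Heun equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Heun equation
$$Q(z)S''(z)+P(z)S'(z)+V(z)S(z)=0$$
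with $\deg Q=3$ and $\deg P\le 2$. For large $n$ it has a polynomial solution of
degree $n$ for $n+1$ linear polynomials $V$, counted with multiplicity.
B.~Shapiro, K.~Takemura and M.~Tater proved that the roots of these $V$ have a
limiting distribution, which is independent of $P$ and is supported on an
explicit tree joining the roots of $Q$. We give a short self-contained proof,
which also yields the density. It needs neither the global theory of quadratic
differentials nor WKB asymptotics. The tree is detected by one application of
the argument principle, see Theorem~\ref{th:twice}.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $Q(z)=(z-a_1)(z-a_2)(z-a_3)$, and let $P(z)=\alpha z^2+\cdots$ be a complex
polynomial of degree at most $2$. The following question about the
\emph{Heun equation}
\begin{equation}\label{eq:Heun}
Q(z)S''(z)+P(z)S'(z)+V(z)S(z)=0
\end{equation}
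goes back to E.~Heine and T.~Stieltjes.

\begin{problem}[Heine--Stieltjes]
Given $n$, for which polynomials $V$ of degree at most $1$ does
\eqref{eq:Heun} admit a polynomial solution $S$ of degree $n$?
\end{problem}

One calls such $V$ \emph{Van Vleck polynomials} and such $S$ \emph{Stieltjes
polynomials}. Put $\theta_n=n(n-1+\alpha)$ and let $n>|\alpha|+1$, so that
$\theta_n\ne\theta_r$ for $0\le r<n$. A solution of degree $r$ forces the
coefficient of $z$ in $V$ to be $-\theta_r$. Hence the Van Vleck polynomials
for degree $n$ are exactly $-\theta_n(z-b)$, where $b$ is an eigenvalue of the
operator
$$A_nS=zS-\theta_n^{-1}(QS''+PS')$$
on the space of polynomials of degree at most $n$, and all eigenvectors have
degree $n$. The \emph{spectral polynomial} $Sp_n(\lambda)=\det(\lambda-A_n)$
lists the roots of the Van Vleck polynomials with their multiplicities, comp.
\cite{ShT,Sh2}. Let $\mu_n$ be its \emph{root-counting measure}, which gives
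mass $1/(n+1)$ to each root. Since
\begin{equation}\label{eq:band}
A_nz^r=z^r\left(z-\frac{r(r-1)}{\theta_n}\,\frac{Q(z)}{z^2}
-\frac r{\theta_n}\,\frac{P(z)}z\right),
\end{equation}
the matrix of $A_n$ has four diagonals with entries bounded uniformly in $n$.
So all $\mu_n$ are supported in one disk.

Let $\De$ be the convex hull of the roots of $Q$. Throughout, $(j,k,l)$ is a
cyclic permutation of $(1,2,3)$. If $\De$ is a triangle, set
\begin{equation}\label{eq:f}
f_j(b)=\int_{a_k}^{a_l}\sqrt{\frac{b-t}{Q(t)}}\,dt,\qquad
\ga_j=\{b\in\De:\ f_j(b)\in\bR\},
\end{equation}
where the integral is taken along the side $[a_k,a_l]$. By Lemma~\ref{lm:tree}
below, $\ga_j$ is an arc starting at $a_j$, and the three arcs have a single
common point $b_0$. Let $\Ga_j$ be the part of $\ga_j$ between $b_0$ and $a_j$,
and let $\Ga_Q=\Ga_1\cup\Ga_2\cup\Ga_3$. If the roots are collinear, and in
particular if some of them coincide, the tree flattens and $\Ga_Q$ means $\De$.

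Our aim is a simple proof of the main theorem of \cite{STT}.

\begin{theorem}[Shapiro--Takemura--Tater]\label{th:main}
For all $Q$ and $P$ as above:

\noindent
{\rm(i)} the measures $\mu_n$ converge weakly to a probability measure $\mu$
which is determined by $Q$ alone;

\noindent
{\rm(ii)} the support of $\mu$ is $\Ga_Q$.
\end{theorem}

When $\De$ is a triangle, the proof also shows that
$d\mu=\frac1\pi|f_j'(b)|\,|db|$ on $\Ga_j$.

The case of real roots was treated by J.~Borcea and B.~Shapiro \cite{BSh}. The
general statement was conjectured in \cite{ShT}, where the potential of $\mu$
near infinity was found by the method of \cite{KvA}. The proof in \cite{STT}
combines this with the localization theorem of \cite{Sh}, a correspondence
between Strebel differentials and real measures, a study of how singular
trajectories move with $b$, and the monodromy of a differential equation for
the Cauchy transform of $\mu$. Independently, A.~Mart\'inez-Finkelshtein and
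E.~Rakhmanov obtained the same tree from their theory of critical measures
\cite{MFR1} and from WKB analysis \cite{MFR2}; the above density is implicit in
the quantization conditions of \cite{MFR2}. Recently B.~Shapiro \cite{Sh2}
computed the limiting moments by traces, for operators of any order, and
deduced convergence for collinear roots. For a triangle the moments do not
suffice, and the main difficulty is the following statement.

\begin{theorem}\label{th:loc}
If $Sp_n(b_n)=0$ and $b_n\to b$ along a subsequence, then $b\in\Ga_Q$.
\end{theorem}

For a compactly supported measure $\nu$, denote its logarithmic potential and
its Cauchy transform by
$$u_\nu(z)=\int\log|z-\zeta|\,d\nu(\zeta),\qquad
\C_\nu(z)=\int\frac{d\nu(\zeta)}{z-\zeta}.$$
In the sense of distributions, $2\partial_zu_\nu=\C_\nu$ and
$\partial_{\bar z}\C_\nu=\pi\nu$. The next observation replaces the whole
analysis of singular trajectories.

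\begin{theorem}\label{th:twice}
Let $a_1,a_2,a_3$ be distinct, let $b\in\bC$, and let $\nu$ be a compactly
supported probability measure with $\C_\nu^2(z)=(z-b)/Q(z)$ almost everywhere.
Then $u_\nu$ is continuous, and the smallest of the numbers
$u_\nu(a_1),u_\nu(a_2),u_\nu(a_3)$ occurs among them at least twice.
\end{theorem}

The second ingredient is a formula for the limiting moments which contains a
free parameter. For $b\in\De$ and a polynomial $g$, set
$$w_b(z)=\sqrt{\frac{z-b}{Q(z)}},\qquad
g_b(z)=\int_0^1g\bigl(z+\tau^2(b-z)\bigr)\,d\tau .$$
Here $w_b$ is the branch which is holomorphic in $\bC\setminus\De$ and behaves
like $1/z$ at infinity. Note that $g_b$ is again a polynomial.

\begin{proposition}\label{pr:mom}
For every polynomial $g$ the limit $\M(g)=\lim_{n\to\infty}\int g\,d\mu_n$
exists, and
$$\M(g)=\frac1{2\pi i}\oint g_b(z)\,w_b(z)\,dz\qquad\text{for every }b\in\De,$$
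where the contour goes once counterclockwise around $\De$.
\end{proposition}

Using this formula at the four points $a_1,a_2,a_3,b_0$ will identify $\mu$,
and with it the support. We prove the statements starting from
Theorem~\ref{th:twice} and finishing with Theorem~\ref{th:main}.

\begin{remark}
We use only textbook facts, but several ideas are borrowed. The plan of
combining localization on $\Ga_Q$ with information at infinity is that of
\cite{STT}, as are the relation \eqref{eq:sum} and the monotonicity of
$\Im f_j$ parallel to a side. The limiting equation for the Cauchy transform
and the local form of its potential follow \cite{BR}, see also \cite{BB}.
Counting poles inside a closed trajectory is a special case of Teichm\"uller's
lemma, see \cite{Str}. The confinement of the zeros of $S$ is due to \cite{Sh},
and we prove it by the farthest-zero argument used in \cite[\S3]{MFR1}. The
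trace computation is that of \cite{KMS} and \cite{Sh2}. What we have not seen
elsewhere is the use of Theorem~\ref{th:twice} to locate $b$, the elementary
proof that $b_0$ is unique, and the identification of $\mu$ by varying $b$ in
Proposition~\ref{pr:mom}.
\end{remark}

\section{Proving Theorem~\ref{th:twice}}

Write $u=u_\nu$ and $R(z)=(z-b)/Q(z)$. Since $|\nabla u|=|R|^{1/2}$ belongs to
$L^3_{loc}$, Morrey's embedding theorem shows that $u$ agrees almost everywhere
with a continuous function. A subharmonic function is at every point the limit
of its means over small disks, so $u$ itself is continuous.

Near a point $z_0\notin\{a_1,a_2,a_3,b\}$ use the conformal coordinate
$\xi=x+iy=\int_{z_0}^z\sqrt{R}\,dz$. In a small square centered at $\xi=0$ the
function $u$ is Lipschitz and subharmonic, and $u_x-iu_y=\pm1$ almost
everywhere. So $u$ depends only on $x$, is convex, and has slopes $\pm1$.
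After shrinking the square,
\begin{equation}\label{eq:local}
u-u(z_0)\quad\text{equals}\quad x,\quad -x\quad\text{or}\quad|x|.
\end{equation}
In the last case the segment $x=0$ has positive $\nu$-measure, and hence so
does the level set $\{u=u(z_0)\}$. Only countably many level sets can have
positive measure.

Suppose that the theorem fails, say $u(a_1)<\min(u(a_2),u(a_3))$. Choose $c$
strictly between these two numbers with $c\ne u(b)$ and $\nu(\{u=c\})=0$. The
set $\{u=c\}$ is non-empty, and it is compact because $u\to+\infty$ at
infinity. By \eqref{eq:local} it is given near each of its points by $x=0$. It
therefore contains a smooth Jordan curve $z(s)$, which we orient
counterclockwise, and on this curve
$$R(z(s))\,z'(s)^2=(d\xi/ds)^2<0 .$$
In one circuit $\arg z'$ increases by $2\pi$, so $\arg R$ decreases by $4\pi$.
By the argument principle the curve encloses at least two of the points
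$a_1,a_2,a_3$. By the maximum principle $u\le c$ at both of them, contrary to
the choice of $c$. \qed

\section{On the integrals $f_j$ and the tree $\Ga_Q$}\label{sec:tree}

\begin{notation}
In this section $\De$ is a triangle with vertices numbered counterclockwise.
Let $\beta_j$ be its angle at $a_j$, and let $H_j\ni a_j$ be the open
half-plane bounded by the line through $a_k$ and $a_l$. Parameterize the side
$[a_k,a_l]$ by
\begin{equation}\label{eq:t}
t=\frac{a_k+a_l}2+\frac{a_k-a_l}2\cos\varphi,\qquad 0\le\varphi\le\pi .
\end{equation}
\end{notation}

With a suitable choice of sign in \eqref{eq:f}, which does not affect $\ga_j$,
we have
$$f_j(b)=\int_0^\pi\sqrt{\frac{b-t}{a_j-t}}\,d\varphi ,$$
where the square root is the principal one. The quotient under the root is
never negative for $b\in\overline{H_j}$. Thus $f_j$ is holomorphic in $H_j$ and
continuous in $\overline{H_j}$, and $f_j(a_j)=\pi$. Put $y_j=\Im f_j$.

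For $b\in\De$ write $w_b(z)$ as the product of the principal root
$\sqrt{(z-b)/(z-a_j)}$ and the branch of $((z-a_k)(z-a_l))^{-1/2}$ which
behaves like $1/z$ at infinity. This shows that the boundary values of $w_b$ on
$[a_k,a_l]$, taken from outside $\De$, satisfy
\begin{equation}\label{eq:bv}
w_b(t)\,dt=i\sqrt{\frac{b-t}{a_j-t}}\,d\varphi .
\end{equation}
The singularities of $w_b$ at the vertices are at worst inverse square roots,
so contours may be shrunk onto $\partial\De$. In particular
$\oint w_b\,dz=2\pi i$ gives
\begin{equation}\label{eq:sum}
f_1+f_2+f_3=2\pi,\qquad y_1+y_2+y_3=0\qquad\text{on }\De .
\end{equation}

\begin{lemma}\label{lm:tree}
Each $\ga_j$ is a simple arc from $a_j$ to the opposite side. Any two of these
arcs meet at exactly one point $b_0$, which is the same for all pairs and is
interior to $\De$. The arc $\Ga_j$ is analytic, $f_j'\neq0$ on it, and $f_j$
increases along it from $b_0$ to $a_j$. Finally,
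\begin{equation}\label{eq:leg}
\Ga_j=\{b\in\De:\ y_j(b)=0,\ y_k(b)\le0\}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $f_j$ are invariant under complex affine changes of the variable.
So we may assume that $a_k<a_l$ are real and $H_j$ is the upper half-plane. For
$a_k<t<a_l$ and $b\in\De\setminus\{t\}$ we have
$\beta_k<\arg(a_j-t)<\pi-\beta_l$ and $0\le\arg(b-t)\le\pi$. Hence
$$\frac{\partial}{\partial b}\sqrt{\frac{b-t}{a_j-t}}
=\frac1{2\sqrt{b-t}\,\sqrt{a_j-t}}$$
has argument in $(-\pi+\beta_l/2,\,-\beta_k/2)$. Integrating over $\varphi$, we
find that $\Im f_j'<0$ on $\De\cap H_j$ and that
\begin{equation}\label{eq:mono}
y_j\text{ strictly decreases in $\De$ in every direction }e^{i\omega},\quad
-\beta_l/2\le\omega\le\beta_k/2 .
\end{equation}
Comparing $\arg(b-t)$ with $\arg(a_j-t)$ gives also
\begin{equation}\label{eq:sign}
y_j>0\ \text{ on }[a_k,a_j),\qquad y_j<0\ \text{ on }[a_l,a_j).
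\end{equation}
By \eqref{eq:mono} and \eqref{eq:sign}, every horizontal chord of $\De$
contains exactly one zero of $y_j$. Being compact, $\ga_j$ is then the graph of
a continuous function of the height. It runs through the interior of $\De$ from
$a_j$ to a point $c_j\in(a_k,a_l)$. Since $\Im f_j'<0$, it is analytic in
$H_j$, and the relation $db=df_j/f_j'$ shows that $f_j$ increases with the
height along it.

By \eqref{eq:sum}, a point on two of the arcs lies on all three. Applying
\eqref{eq:sign} to $y_k$, we get $y_k(a_j)<0<y_k(c_j)$. So $y_k$ vanishes at an
interior point $b_0$ of $\ga_j$, and this is a common point.

To see that it is the only one, apply \eqref{eq:mono} to $y_k$ and $y_l$ as
well. Modulo $\pi$, the sides opposite to $a_k$ and $a_l$ have directions
$-\beta_l$ and $\beta_k$. Therefore $y_k$, $y_j$, $y_l$ are strictly monotone
along segments whose directions lie in
$$\Bigl[-\beta_l-\tfrac{\beta_j}2,\,-\tfrac{\beta_l}2\Bigr],\qquad
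\Bigl[-\tfrac{\beta_l}2,\,\tfrac{\beta_k}2\Bigr],\qquad
\Bigl[\tfrac{\beta_k}2,\,\beta_k+\tfrac{\beta_j}2\Bigr],$$
respectively. The union of these intervals has length
$\beta_1+\beta_2+\beta_3=\pi$, so it contains every direction modulo $\pi$.
Thus $y_1,y_2,y_3$ cannot all vanish at two different points.

It follows that on $\ga_j$ the function $y_k$ is negative between $a_j$ and
$b_0$ and positive beyond $b_0$, which is \eqref{eq:leg}.
\end{proof}

So $\Ga_Q$ is a tree made of three analytic arcs. In particular, it has zero
area and connected complement. The same is obviously true for collinear roots.

\section{Proving Theorem~\ref{th:loc}}

Let $S_n$ be a Stieltjes polynomial of degree $n$ corresponding to $b_n$, and
let $\nu_n$ be its root-counting measure.

\begin{lemma}\label{lm:limit}
A subsequence of $\{\nu_n\}$ converges weakly to a probability measure $\nu$
which is supported in $\De$ and satisfies $\C_\nu^2(z)=(z-b)/Q(z)$ almost
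everywhere.
\end{lemma}

\begin{proof}
Take an open disk $D\supset\De$ with center $c$, and let $K$ be the (finite)
supremum of $|(z-c)P(z)/Q(z)|$ outside $D$. Suppose that a zero $\zeta$ of
$S_n$ farthest from $c$ lies outside $D$. Since $Q(\zeta)\ne0$, this zero is
simple, and \eqref{eq:Heun} gives
$$-(\zeta-c)\frac{P(\zeta)}{Q(\zeta)}=(\zeta-c)\frac{S_n''(\zeta)}{S_n'(\zeta)}
=\sum_{\zeta'\ne\zeta}\frac{2(\zeta-c)}{\zeta-\zeta'},$$
the sum being over the other $n-1$ zeros. Each term has real part at least $1$,
because $|\zeta'-c|\le|\zeta-c|$. Hence $n-1\le K$. So for large $n$ all zeros
lie in $D$. As $\De$ is the intersection of the closures of such disks, a
subsequence of $\{\nu_n\}$ converges to a probability measure $\nu$ on $\De$.
Along it, $\C_n:=\C_{\nu_n}=S_n'/(nS_n)$ tends to $\C_\nu$ in $L^1_{loc}$.

Dividing \eqref{eq:Heun} by $n^2S_n$, we obtain
$$Q\,(\C_n^2-E_n)+\frac{P\,\C_n}n=\frac{\theta_n}{n^2}(z-b_n),
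\qquad E_n(z)=\frac1{n^2}\sum_{S_n(\zeta)=0}\frac1{(z-\zeta)^2}.$$
Here $|E_n|^{2/3}\le n^{-4/3}\sum|z-\zeta|^{-4/3}$, so the area integral of
$|E_n|^{2/3}$ over any fixed disk is $O(n^{-1/3})$. Along a further subsequence
$E_n\to0$ and $\C_n\to\C_\nu$ almost everywhere, and the lemma follows.
\end{proof}

Outside $\De$ the function $(z-b)/Q(z)$ is the square of the holomorphic
function $\C_\nu$, so it has no simple zero there. Thus $b\in\De$, which proves
Theorem~\ref{th:loc} for collinear roots.

Now let $\De$ be a triangle, and put $u=u_\nu$. Outside $\De$ we have
$\C_\nu=w_b$, that is, $du=\Re(w_b\,dz)$. Integrate this along the side
$[a_k,a_l]$ pushed slightly outwards, and let the displacement tend to zero.
Since $u$ is continuous by Theorem~\ref{th:twice}, formula \eqref{eq:bv} gives
$$y_j(b)=u(a_k)-u(a_l)\qquad\text{for }j=1,2,3 .$$
By Theorem~\ref{th:twice} there is a $j$ with $u(a_k)=u(a_l)\le u(a_j)$. Then
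$y_j(b)=0$ and $y_k(b)=u(a_l)-u(a_j)\le0$. By \eqref{eq:leg} this says that
$b\in\Ga_j$. \qed

\section{Proving Proposition~\ref{pr:mom} and Theorem~\ref{th:main}}

\begin{proof}[Proof of Proposition~\ref{pr:mom}]
The statement is invariant under translations and linear in $g$. So we may take
$b=0$ and $g(z)=z^m$, and then $g_0(z)=z^m\int_0^1(1-\tau^2)^m\,d\tau$. Set
$\sigma(z,x)=z-x^2Q(z)/z^2$. By \eqref{eq:band} we have
$A_nz^r=z^r(\sigma(z,r/n)+O(1/n))$. An application of $A_n$ changes exponents
by at most $2$, so iteration gives
$$A_n^mz^r=z^r\bigl(\sigma(z,r/n)^m+O(1/n)\bigr),$$
coefficientwise and uniformly in $0\le r\le n$. The constant term of the
expression in brackets is the $r$-th diagonal entry of $A_n^m$. Averaging over
$r$, we get
$$\int z^m\,d\mu_n=\frac{\operatorname{tr}A_n^m}{n+1}\ \longrightarrow\
\frac1{2\pi i}\oint\int_0^1\sigma(z,x)^m\,dx\,\frac{dz}z ,$$
where the contour is any large circle. For large $z$ put
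$\rho=1/(zw_0(z))=1+O(1/z)$. Then $\sigma(z,x)=z(1-\rho^2x^2)$, and the
substitution $\tau=\rho x$ yields
$$\frac1z\int_0^1\sigma(z,x)^m\,dx=z^mw_0(z)\int_0^\rho(1-\tau^2)^m\,d\tau
=g_0(z)w_0(z)+O(z^{-2}),$$
because $\int_1^\rho(1-\tau^2)^m\,d\tau=O(z^{-m-1})$. The error term contributes
nothing to the contour integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first exhibit a measure $\mu$, determined by $Q$ and with support exactly
$\Ga_Q$, such that
\begin{equation}\label{eq:goal}
\int g\,d\mu=\M(g)\qquad\text{for all polynomials }g .
\end{equation}
Take $b=a_j$ in Proposition~\ref{pr:mom}. Then
$w_b=((z-a_k)(z-a_l))^{-1/2}$, and shrinking the contour onto $[a_k,a_l]$
gives, with $t$ as in \eqref{eq:t},
\begin{equation}\label{eq:vertex}
\M(g)=\frac1\pi\int_0^\pi g_{a_j}(t)\,d\varphi
=\frac1\pi\int_0^\pi\!\!\int_0^1g\bigl(t+\tau^2(a_j-t)\bigr)\,d\tau\,d\varphi .
\end{equation}
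This holds for every $Q$; if $a_k=a_l$, it is Cauchy's formula.

If the roots are collinear, let $\mu$ be the image of $d\tau\,d\varphi/\pi$
under the map $(\tau,\varphi)\mapsto t+\tau^2(a_1-t)$, where $t$ runs over
$[a_2,a_3]$. This map sends $[0,1]\times[0,\pi]$ continuously onto $\De$. So
$\mu$ has support $\De=\Ga_Q$, and \eqref{eq:goal} is \eqref{eq:vertex}.

If $\De$ is a triangle, define $d\mu=\frac1\pi\,df_j$ on the arc $\Ga_j$,
oriented from $b_0$ to $a_j$. By Lemma~\ref{lm:tree}, $\mu$ has positive
density on each arc, so its support is $\Ga_Q$. For a polynomial $g$ and
$b\in H_j$ put
$$F_j(b)=\int_0^\pi g_b(t)\sqrt{\frac{b-t}{a_j-t}}\,d\varphi .$$
Since $g_b(t)\sqrt{b-t}=\int_0^{\sqrt{b-t}}g(t+s^2)\,ds$, differentiation under
the integral sign gives $F_j'=gf_j'$. By \eqref{eq:vertex} we have
$F_j(a_j)=\pi\M(g)$. Proposition~\ref{pr:mom} with $b=b_0$, together with
\eqref{eq:bv}, gives $\sum_jF_j(b_0)=2\pi\M(g)$. Therefore
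$$\int g\,d\mu=\frac1\pi\sum_{j=1}^3\bigl(F_j(a_j)-F_j(b_0)\bigr)
=3\M(g)-2\M(g)=\M(g),$$
which is \eqref{eq:goal}. Taking $g=1$ shows that $\mu$ has mass $1$.

Now let $\mu'$ be the weak limit of any subsequence of $\{\mu_n\}$. By
Theorem~\ref{th:loc} it is supported in $\Ga_Q$, and by \eqref{eq:goal} it has
the same moments as $\mu$. Hence $\C_{\mu'}=\C_\mu$ near infinity, and so on the
connected open set $\bC\setminus\Ga_Q$. As $\Ga_Q$ has zero area, applying
$\partial_{\bar z}$ gives $\mu'=\mu$. Since all $\mu_n$ are supported in one
disk, the whole sequence converges to $\mu$.
\end{proof}

\section{Final remarks}

\noindent
{\bf 1.} Theorems~\ref{th:main} and \ref{th:loc} together show that the set of
roots of $Sp_n$ tends to $\Ga_Q$ in the Hausdorff metric. The proofs also allow
$P$ to depend on $n$, provided that its coefficients are $o(n)$. One only has
to replace $O(1/n)$ by $o(1)$ in the trace computation and to note that
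$K=o(n)$ in Lemma~\ref{lm:limit}.

\medskip
\noindent
{\bf 2.} For operators of order $d\ge3$ with leading coefficient $Q$ of degree
$d+1$, the limiting moments are known, and convergence to a measure on a tree
is conjectured in \cite{Sh2}. Our proof of Theorem~\ref{th:twice} does not
extend to this case, since \eqref{eq:local} relies on the two values of a
square root being real multiples of each other.

\begin{problem}
Let $\nu$ be a compactly supported probability measure with
$\C_\nu^d(z)=(z-b)/Q(z)$ almost everywhere, where $\deg Q=d+1$. Which relations
must hold between the values of $u_\nu$ at the roots of $Q$?
\end{problem}

\begin{thebibliography}{MFR2}

\bibitem[BR]{BR} T.~Bergkvist, H.~Rullg{\aa}rd, \emph{On polynomial
eigenfunctions for a class of differential operators}, Math. Res. Lett.
{\bf 9} (2002), 153--171.

\bibitem[BB]{BB} J.~Borcea, R.~B{\o}gvad, \emph{Piecewise harmonic subharmonic
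functions and positive Cauchy transforms}, Pacific J. Math. {\bf 240} (2009);
arXiv:math/0506341.

\bibitem[BSh]{BSh} J.~Borcea, B.~Shapiro, \emph{Root asymptotics of spectral
polynomials for the Lam\'e operator}, Comm. Math. Phys. {\bf 282} (2008);
arXiv:math/0701883.

\bibitem[KMS]{KMS} M.~Kac, W.~L.~Murdock, G.~Szeg\H{o}, \emph{On the
eigen-values of certain Hermitian forms}, J. Rational Mech. Anal. {\bf 2}
(1953), 767--800.

\bibitem[KvA]{KvA} A.~B.~J.~Kuijlaars, W.~Van Assche, \emph{The asymptotic zero
distribution of orthogonal polynomials with varying recurrence coefficients},
J. Approx. Theory {\bf 99} (1999), 167--197.

\bibitem[MFR1]{MFR1} A.~Mart\'inez-Finkelshtein, E.~A.~Rakhmanov, \emph{Critical
measures, quadratic differentials, and weak limits of zeros of Stieltjes
polynomials}, Comm. Math. Phys. {\bf 302} (2011); arXiv:0902.0193.

\bibitem[MFR2]{MFR2} A.~Mart\'inez-Finkelshtein, E.~A.~Rakhmanov, \emph{On
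asymptotic behavior of Heine--Stieltjes and Van Vleck polynomials}, Contemp.
Math. {\bf 507} (2010); arXiv:0903.2614.

\bibitem[Sh1]{Sh} B.~Shapiro, \emph{Algebro-geometric aspects of
Heine--Stieltjes theory}, J. London Math. Soc. {\bf 83} (2011);
arXiv:0812.4193.

\bibitem[Sh2]{Sh2} B.~Shapiro, \emph{Van Vleck spectra of high-order Heun
operators: finite-band universality and exterior asymptotics},
arXiv:2607.02700.

\bibitem[STT]{STT} B.~Shapiro, K.~Takemura, M.~Tater, \emph{On spectral
polynomials of the Heun equation. II}, Comm. Math. Phys. {\bf 311} (2012);
arXiv:0904.0650.

\bibitem[ShT]{ShT} B.~Shapiro, M.~Tater, \emph{On spectral polynomials of the
Heun equation. I}, J. Approx. Theory {\bf 162} (2010); arXiv:0812.2321.

\bibitem[Str]{Str} K.~Strebel, \emph{Quadratic Differentials}, Springer,
Berlin, 1984.

\end{thebibliography}

\end{document}
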